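\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dent}{dent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SCD}{SCD}
\DeclareMathOperator{\strexp}{str-exp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BF}{B_{\mathcal{F}(M)}}
\newcommand{\cconv}{\overline{\conv}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[SCD points in Lipschitz-free spaces]{Slicely countably determined points in Lipschitz-free spaces: a short proof}
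\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Langemets, L\~oo, Mart\'in, and Rueda Zoca: in the Lipschitz-free space over a complete metric space, a norm-one element is a slicely countably determined point of the unit ball if and only if it lies in the closed convex hull of the denting points. Besides the basic properties of Lipschitz-free spaces, we use only the Hahn--Banach theorem and Ekeland's variational principle. The argument also removes the norm-one assumption, and it allows denting points to be replaced by strongly exposed points without any compactness.
\end{abstract}

\maketitle

\section{Introduction}

Slicely countably determined sets were introduced by A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, and V.~Shepelska \cite{AKMMS} as a common framework for separable spaces with the Radon--Nikod\'ym property and separable spaces without copies of $\ell_1$. A bounded convex subset $A$ of a Banach space is an \emph{SCD set} if it has slices $S_n$, $n\in\N$, such that $A\subseteq\cconv(C)$ for every $C\subseteq A$ which meets all of them. The pointwise notion is due to J.~Langemets, M.~L\~oo, M.~Mart\'in, and A.~Rueda Zoca \cite{LLMR}: a point $a\in A$ is an \emph{SCD point} of $A$, written $a\in\SCD(A)$, if $A$ has slices $S_n$, $n\in\N$, such that $a\in\cconv(C)$ for every $C\subseteq A$ which meets all of them.

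It is easy to see that every point in the closed convex hull of the denting points is SCD. The theorem of \cite{LLMR} which concerns us, \cite[Theorem~5.1]{LLMR}, gives the converse for norm-one points of the unit ball of the Lipschitz-free space $\F(M)$ over a complete metric space $M$. For compact $M$, the same is shown there with strongly exposed points \cite[Theorem~5.3]{LLMR}. The resulting description of the SCD unit balls has since been applied to ball coverings of spaces of Lipschitz functions \cite{LMS}.

The proof in \cite{LLMR}, the only one we know of, has two parts. The first one, \cite[Lemma~5.2]{LLMR}, discards the slices given by local functions, that is, by functions which almost attain their norm at arbitrarily close points. It builds an almost isometric $\ell_1$-sequence of molecules by induction, using finite nets and a theorem of M.~Jung and A.~Rueda Zoca \cite[Theorem~2.6]{JR}, and then estimates the coefficients of a convex combination. The second part is a result of T.~Veeorg \cite[Proposition~2.7]{V2}, by which each of the remaining slices contains a denting point. This rests on two iterative constructions \cite{V1,V2} and on the metric description of denting molecules \cite{GPPR}.

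Our aim is to give a proof which needs none of these results. We keep the division of the slices into two kinds, but each kind is handled in a single step. Short molecules are annihilated all at once by composing a separating function with one real function, see \eqref{eq:flat}. In a slice without short molecules, one application of Ekeland's principle produces a strongly exposed point, together with an explicit exposing functional. Two of our tools are borrowed. The function in Lemma~\ref{lem:h} is, up to an additive constant, the one introduced by Y.~Ivakhno, V.~Kadets, and D.~Werner \cite{IKW}, which was used to describe strongly exposed molecules in \cite[Theorem~5.4]{GPR}. Composing with a function which is constant on intervals of small total length is a familiar way of producing locally flat Lipschitz functions, see for instance \cite{Dalet}.

The note is organized as follows. Section~\ref{sec:main} contains the whole proof. Its main result, Theorem~\ref{thm:main}, includes both Theorems~5.1 and~5.3 of \cite{LLMR}. Section~\ref{sec:app}, which is not needed for that purpose, deals with the origin and records two by-products.

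Let us fix the notation. All spaces are real, and $(M,d)$ is a metric space with at least two points and a base point $0$. The space $\Lip_0(M)$ consists of the Lipschitz functions $f\colon M\to\R$ with $f(0)=0$, normed by the best Lipschitz constant. The space $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the evaluations $\delta_x$, $x\in M$. The \emph{molecules} are the elements
\[
m_{x,y}:=\frac{\delta_x-\delta_y}{d(x,y)}\qquad(x\neq y).
\]
We use three standard facts \cite{Weaver}: $\F(M)^*=\Lip_0(M)$, molecules have norm one, and the unit ball $\BF$ is the closed convex hull of the molecules. A \emph{slice} of $\BF$ is a set
\[
S(f,\alpha):=\{\nu\in\BF\colon f(\nu)>1-\alpha\}\qquad(\|f\|=1,\ \alpha>0),
\]
so every slice contains a molecule. A point $\mu\in\BF$ is \emph{denting} if it lies in slices of arbitrarily small diameter. It is \emph{strongly exposed} if there is $g\in\Lip_0(M)$ such that $g(\mu)=\sup g(\BF)$ and $\nu_n\to\mu$ whenever $\nu_n\in\BF$ and $g(\nu_n)\to g(\mu)$. The sets of these points are denoted by $\dent(\BF)$ and $\strexp(\BF)$, and the first one contains the second.

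Finally, we use \emph{Ekeland's variational principle} \cite{Ekeland} in the following form. If $(Z,d_Z)$ is a non-empty complete metric space, $\Phi\colon Z\to\R$ is continuous and bounded above, and $\sigma>0$, then there is $z_0\in Z$ such that $\Phi(z)\leq\Phi(z_0)+\sigma\, d_Z(z,z_0)$ for every $z\in Z$.

\section{SCD points in Lipschitz-free spaces}\label{sec:main}

We will prove the following.

\begin{theorem}\label{thm:main}
Let $M$ be a complete metric space. For a non-zero $\mu\in\BF$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\mu\in\SCD(\BF)$;
\item[\rm(ii)] $\mu\in\cconv\bigl(\dent(\BF)\bigr)$;
\item[\rm(iii)] $\mu\in\cconv\bigl(\strexp(\BF)\bigr)$.
\end{enumerate}
Moreover, for separable $M$, the ball $\BF$ is an SCD set if and only if it equals $\cconv\bigl(\dent(\BF)\bigr)$, and if and only if it equals $\cconv\bigl(\strexp(\BF)\bigr)$.
\end{theorem}

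\subsection{Strongly exposed points in slices}

Completeness enters only through the next dichotomy. It sharpens \cite[Proposition~2.7]{V2}, which gives a denting point. For compact $M$, see \cite[Lemma~3.13]{CGMR}.

\begin{proposition}\label{prop:dichotomy}
Let $M$ be a complete metric space and let $S$ be a slice of $\BF$. Then $S$ contains a molecule which is a strongly exposed point of $\BF$, or it contains molecules $m_{x,y}$ with $d(x,y)$ arbitrarily small.
\end{proposition}

The exposing functional will be built from the following function.

\begin{lemma}\label{lem:h}
Given $u\neq v$ in $M$, there is $h\in\Lip_0(M)$ such that $h(m_{u,v})=1$ and
\begin{equation}\label{eq:h}
h(m_{x,y})\leq\frac{d(u,v)}{d(u,x)+d(x,y)+d(y,v)}\qquad(x\neq y).
\end{equation}
\end{lemma}

\begin{proof}
Put $w(p):=d(p,v)/\bigl(d(u,p)+d(p,v)\bigr)$ and $h:=d(u,v)\bigl(w-w(0)\bigr)$. Then $h(u)-h(v)=d(u,v)$. For $x\neq y$, write $\ell:=d(u,x)+d(x,y)+d(y,v)$. By the triangle inequality, the denominators of $w(x)$ and $w(y)$ are at most $\ell$. Hence $1-w(x)\geq d(u,x)/\ell$ and $w(y)\geq d(y,v)/\ell$, so $w(x)-w(y)\leq d(x,y)/\ell$. This is \eqref{eq:h}, which also shows that $h$ is $1$-Lipschitz.
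\end{proof}

As in \cite{V2}, the idea is to favour short molecules within the slice. Here this is done by subtracting a multiple of $d(x,y)$.

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Let $S=S(f,\alpha)$, and suppose that there is $r>0$ such that $d(x,y)\geq r$ whenever $m_{x,y}\in S$. Set
\[
\Phi(x,y):=f(m_{x,y})-t\,d(x,y),\qquad Z:=\{(x,y)\colon x\neq y,\ \Phi(x,y)\geq1-\alpha\},
\]
where $t>0$ is so small that $Z\neq\emptyset$. This is possible because $S$ contains a molecule. If $(x,y)\in Z$, then $m_{x,y}\in S$, so $d(x,y)\geq r$. Thus $Z$ is closed in $M\times M$, hence complete for the sum metric. Since $\Phi$ is continuous and $\Phi\leq1$, Ekeland's principle gives $(u,v)\in Z$ with
\begin{equation}\label{eq:ekeland}
\Phi(x,y)\leq\Phi(u,v)+\frac t2\bigl(d(u,x)+d(y,v)\bigr)
\end{equation}
for every $(x,y)\in Z$. The same holds for all other pairs $x\neq y$, as these satisfy $\Phi(x,y)<1-\alpha\leq\Phi(u,v)$. Write $D:=d(u,v)$. From $1-\alpha\leq f(m_{u,v})-tD$ we get that $m_{u,v}\in S$ and $tD\leq\alpha$.

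Take $h$ from Lemma~\ref{lem:h} and put $g:=f+4\alpha h$. We claim that
\begin{equation}\label{eq:expose}
g(m_{u,v})-g(\nu)\geq\frac{tD}{4}\,\|\nu-m_{u,v}\|\qquad(\nu\in\BF),
\end{equation}
which shows that $m_{u,v}$ is strongly exposed. The elements $\nu$ satisfying this inequality form a closed convex set, so we may assume that $\nu=m_{x,y}$. Let
\[
\rho:=d(u,x)+d(y,v),\qquad \Delta:=\rho+d(x,y)-D\geq0.
\]
Since $D(m_{x,y}-m_{u,v})=\bigl(D-d(x,y)\bigr)m_{x,y}+(\delta_x-\delta_u)-(\delta_y-\delta_v)$ and $|D-d(x,y)|\leq\rho$, we have $\|m_{x,y}-m_{u,v}\|\leq\min\{2\rho/D,2\}$. Therefore, the right-hand side of \eqref{eq:expose} is at most $\min\{t\rho/2,\alpha\}$. As for the left-hand side, \eqref{eq:ekeland}, the fact that $m_{u,v}\in S$, and \eqref{eq:h} give
\[
f(m_{u,v})-f(m_{x,y})\geq\max\Bigl\{\frac{t\rho}{2}-t\Delta,\,-\alpha\Bigr\},
\qquad
4\alpha\bigl(h(m_{u,v})-h(m_{x,y})\bigr)\geq\frac{4\alpha\Delta}{D+\Delta}.
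\]
If $\Delta\leq D$, then the last fraction is at least $\alpha\Delta/D\geq t\Delta$, so $g(m_{u,v})-g(m_{x,y})\geq t\rho/2$. If $\Delta>D$, then it is at least $2\alpha$, so $g(m_{u,v})-g(m_{x,y})\geq\alpha$. In both cases, \eqref{eq:expose} follows.
\end{proof}

\subsection{Proof of the characterization}

It remains to deal with the short molecules. The point is that a $1$-Lipschitz function $\varphi\colon\R\to\R$ satisfies $|(\varphi\circ f)(m)|\leq|f(m)|$ for every molecule $m$. So we can flatten a separating function $f$ on the short molecules without losing control of the other ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii)$\Rightarrow$(ii) holds because strongly exposed points are denting.

(ii)$\Rightarrow$(i). Choose denting points $e_k$, $k\in\N$, with $\mu\in\cconv\{e_k\colon k\in\N\}$, and slices $S_{k,j}\ni e_k$ of diameter less than $1/j$. If $C$ meets every $S_{k,j}$, then all the $e_k$ lie in $\overline C$, so $\mu\in\cconv(C)$.

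(i)$\Rightarrow$(iii). Let $E$ be the set of strongly exposed molecules, and suppose that $\mu\notin\cconv(E)$. Since $E=-E$ and $\mu\neq0$, the Hahn--Banach theorem gives a norm-one $f\in\Lip_0(M)$ and $\beta\geq0$ such that
\[
f(\mu)>\beta\qquad\text{and}\qquad|f(m)|\leq\beta\quad(m\in E).
\]
(If $E$ is empty, take $\beta=0$.) Choose first $\nu=\sum_{i=1}^Na_i\delta_{p_i}$ close to $\mu$, and then $\varepsilon>0$ small, so that
\begin{equation}\label{eq:eps}
\|\mu-\nu\|+\varepsilon\sum_{i=1}^N|a_i|<f(\mu)-\beta.
\end{equation}

Let $\{S_n\colon n\in\N\}$ be any sequence of slices of $\BF$. By Proposition~\ref{prop:dichotomy}, there are molecules $m_n=m_{x_n,y_n}\in S_n$ such that $d(x_n,y_n)<2^{-n}\varepsilon$ whenever $m_n\notin E$. Let $U\subseteq\R$ be the union, over those $n$ for which $m_n\notin E$, of the closed intervals with endpoints $f(x_n)$ and $f(y_n)$. Its Lebesgue measure is at most $\varepsilon$. Define
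\begin{equation}\label{eq:flat}
g(p):=\int_0^{f(p)}\mathbf 1_{\R\setminus U}(s)\,ds\qquad(p\in M).
\end{equation}
Then $g(0)=0$ and $|g(x)-g(y)|\leq|f(x)-f(y)|$ for all $x,y\in M$. Thus $g\in\Lip_0(M)$, and $g(m_n)\leq\beta$ if $m_n\in E$. If $m_n\notin E$, then $g(m_n)=0\leq\beta$ by the choice of $U$.

On the other hand, the function $(f-g)(p)=\int_0^{f(p)}\mathbf 1_U(s)\,ds$ is $1$-Lipschitz and bounded by $\varepsilon$ in absolute value. So $(f-g)(\mu)$ does not exceed the left-hand side of \eqref{eq:eps}, whence $g(\mu)>\beta$. We conclude that the set $C=\{m_n\colon n\in\N\}$ meets every $S_n$, while $\mu\notin\cconv(C)$. Hence $\mu\notin\SCD(\BF)$.

We turn to the last assertion. If $\BF$ is an SCD set, then all its points are SCD. By (i)$\Rightarrow$(iii), $\BF$ is then the closed convex hull of its strongly exposed points, and hence of its denting points. Conversely, suppose that $M$ is separable and $\BF=\cconv\bigl(\dent(\BF)\bigr)$. As $\F(M)$ is separable, we can take $(e_k)$ dense in $\dent(\BF)$. The slices $S_{k,j}$ above then work for all $\mu\in\BF$ at once.
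\end{proof}

\section{Applications}\label{sec:app}

We first show that the origin is no exception to Theorem~\ref{thm:main}. The argument is in the spirit of \cite[Theorem~2.6]{JR}.

\begin{corollary}
For every complete metric space $M$,
\[
\SCD(\BF)=\cconv\bigl(\dent(\BF)\bigr)=\cconv\bigl(\strexp(\BF)\bigr).
\]
\end{corollary}

\begin{proof}
The proofs of (iii)$\Rightarrow$(ii)$\Rightarrow$(i) did not use that $\mu\neq0$. If $\BF$ has a strongly exposed point, then $0$ satisfies (iii) by symmetry. So we only have to show that $0\notin\SCD(\BF)$ when there is no such point.

Given slices $S_n$, Proposition~\ref{prop:dichotomy} then provides $m_{x_n,y_n}\in S_n$ such that the numbers $d_n:=d(x_n,y_n)$ satisfy $d_{n+1}\leq d_n/10$. Define $1$-Lipschitz functions by $g_0:=0$ and
\[
g_n(p):=\max\bigl\{g_{n-1}(p),\ g_{n-1}(y_n)+d_n-d(p,x_n)\bigr\}.
\]
We have $g_n(x_n)-g_n(y_n)=d_n$. Also $0\leq g_n-g_{n-1}\leq2d_n$, because $g_{n-1}(y_n)\leq g_{n-1}(p)+d(p,x_n)+d_n$. Hence $(g_n)$ converges uniformly to a $1$-Lipschitz function $g$ with $0\leq g-g_n\leq2d_n/9$. The functional $g-g(0)$ is at least $7/9$ at every $m_{x_n,y_n}$, so $0\notin\cconv\{m_{x_n,y_n}\colon n\in\N\}$.
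\end{proof}

We close with two consequences of Proposition~\ref{prop:dichotomy}. Recall that a norm-one $f\in\Lip_0(M)$ is \emph{local} if every slice $S(f,\alpha)$ contains molecules $m_{x,y}$ with $d(x,y)$ arbitrarily small.

\begin{remark}
Let $M$ be complete.
\begin{enumerate}
\item {\slshape Every non-local norm-one $f\in\Lip_0(M)$ is a norm limit of strongly exposing functionals.} Indeed, the proof of Proposition~\ref{prop:dichotomy} applies to $S(f,\alpha)$ for all small $\alpha$, and the functional in \eqref{eq:expose} satisfies $\|g-f\|=4\alpha$. Compare with \cite[Section~2]{CJ}, where this approximation is deduced, also for vector-valued maps, from the compact case treated in \cite[Lemma~3.13]{CGMR}.
\item {\slshape If $\BF$ has no strongly exposed points, then $M$ is a length space.} Indeed, every norm-one function is then local by Proposition~\ref{prop:dichotomy}, and a complete metric space with this property is a length space \cite[Section~3]{GPR}. In view of \cite[Theorem~5.4]{GPR}, this recovers the theorem of A.~Avil\'es and G.~Mart\'inez-Cervantes \cite{AM} on property~(Z).
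\end{enumerate}
\end{remark}

\end{document}
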